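\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\check{\mathcal{S}}}
\newcommand{\tb}{\mathrm{t}_b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}

\begin{document}

\title[The algebraic hull of a maximal cocycle]{A short proof of the structure theorem for maximal measurable cocycles of surface groups}
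\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savini proved that the algebraic hull of a maximal measurable cocycle of a surface group into a Hermitian Lie group is reductive with compact centralizer. In the presence of a boundary map, he also proved that it is of tube type and preserves a maximal tube type subdomain. We give a direct proof of all four statements, with no hypothesis on boundary maps. The proof applies amenability to closed invariant subsets of the Shilov boundary. It uses neither the theory of tight homomorphisms nor the Hermitian triple product.
\end{abstract}

\maketitle

\section{Introduction}

The Toledo invariant of a representation of a surface group into a Lie group $G$ of Hermitian type satisfies a Milnor--Wood inequality, and equality strongly constrains the image. For $G=\PU(n,1)$, Toledo \cite{Tol} showed that a maximal representation stabilizes a complex geodesic. For general $G$, Burger, Iozzi and Wienhard \cite{BIW10} showed that its Zariski closure is reductive and of tube type, and stabilizes a maximal tube type subdomain.

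Savini \cite{Sav} extended the invariant and this structure theorem to measurable cocycles, where the algebraic hull takes the place of the Zariski closure. His proof relies on the structure theorems for tight homomorphisms \cite{BIW09}, on the description of pullbacks in bounded cohomology by boundary maps \cite{BI02}, and on the characterization of tube type domains by the Hermitian triple product \cite{BIW07}. For two of the four conclusions he also assumes that there is a boundary map into the Shilov boundary of the hull. Sarti and Savini \cite{SS} supplied such maps for ergodic Zariski dense cocycles, using the boundary theory of Bader and Furman.

The goal of this paper is to prove the theorem without any of these tools.

\begin{introthm}\label{thm:main}
Let $\Gamma$ be a torsion-free lattice in a finite connected covering $L$ of $\PU(1,1)$, acting on a standard Borel probability space $(\Omega,\mu)$ and preserving $\mu$. Let $\mathbf G$ be a semisimple algebraic $\R$-group with $G=\mathbf G(\R)^\circ$ of Hermitian type, and let $\X$ be the symmetric space of $G$. Suppose that $\sigma:\Gamma\times\Omega\to G$ is a maximal measurable cocycle with algebraic hull $\mathbf H$, and put $H=\mathbf H(\R)^\circ$. Then:
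\begin{enumerate}
\item $\mathbf H$ is reductive;
\item $Z_G(H)$ is compact;
\item the symmetric space $\Y$ of $H$ is Hermitian of tube type;
\item $\mathbf H(\R)$ preserves a maximal tube type subdomain of $\X$, and hence so does a cocycle cohomologous to $\sigma$.
\end{enumerate}
\end{introthm}

This is \cite[Theorem 1]{Sav} with the boundary map hypothesis removed from (3) and (4). The case of representations, where $\Omega$ is a point, is not assumed and is reproved along the way.

The proof rests on one observation. Let $F$ be \emph{any} non-empty closed subset of the Shilov boundary preserved by $\sigma$. Amenability gives an equivariant map from $\Sone\times\Omega$ to the probability measures on $F$. Maximality then forces almost every triple sampled from these measures to be maximal. A maximal triple has compact stabilizer, so taking for $F$ the fixed set of a unipotent group or of a split torus gives (1) and (2). A maximal triple also determines the reflection in a maximal tube type subdomain, and two of its points suffice to recover this reflection. This gives (4). The same statement, applied inside $\Y$, gives (3). We never need to know that the measures are Dirac masses.

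Several ingredients come from earlier work. Measure-valued boundary maps go back to Furstenberg (see \cite{Zim}), and they are combined with maximality in \cite{Ioz,BBI,BFS}. Lemma \ref{lem:formula} is a version of the integral formula of \cite{BIW10,Sav}, here with an elementary proof. Our argument for (4) extends the rank one argument with chains in \cite{BI07} and \cite[Proposition 2]{Sav}. The subdomain attached to a transverse pair and the comparison with a diagonal disc both appear in \cite{BIW09}. Lemmas \ref{lem:beta} and \ref{lem:triples} are essentially due to Domic and Toledo \cite{DT}, Clerc and {\O}rsted \cite{CO} and Clerc \cite{Cle}; see also \cite{Liu} for a recent treatment of the bound. We include short proofs of both. Thus we quote only classical facts on bounded symmetric domains and real algebraic groups, together with the formula for the area of a geodesic triangle.

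\subsection*{Plan of the paper}
Section \ref{sec:prelim} fixes the terminology and describes maximal triples. Section \ref{sec:maximal} treats the Toledo invariant and proves the observation above (Proposition \ref{prop:key}). Theorem \ref{thm:main} is deduced in Section \ref{sec:hull}.

\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{Measurable cocycles}

A \emph{measurable cocycle} with values in a Lie group $G$ is a measurable map $\sigma:\Gamma\times\Omega\to G$ with $\sigma(\gamma\gamma',s)=\sigma(\gamma,\gamma's)\sigma(\gamma',s)$ almost everywhere. The cocycles \emph{cohomologous} to $\sigma$ are those of the form
\[
\sigma^f(\gamma,s)=f(\gamma s)^{-1}\sigma(\gamma,s)f(s),\qquad f:\Omega\to G\ \text{measurable}.
\]
We say that $\sigma$ \emph{reduces} to a subgroup if some $\sigma^f$ takes its values there.

\begin{deft}\label{def:hull}
Let $G=\mathbf G(\R)^\circ$. The \emph{algebraic hull} of $\sigma$ is the smallest $\R$-subgroup $\mathbf H\le\mathbf G$, up to conjugacy, such that $\sigma$ reduces to $\mathbf H(\R)$. That is, every $\R$-subgroup with this property contains a conjugate of $\mathbf H$.
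\end{deft}

In particular no proper $\R$-subgroup of $\mathbf H$ has this property. The hull always exists when $\Omega$ is ergodic \cite[Proposition 9.2.1]{Zim}. We make no other use of ergodicity.

\subsection{Hermitian symmetric spaces}\label{sec:hermitian}

Let $\D$ be a Hermitian symmetric space of non-compact type and rank $r$, possibly reducible, realized as a bounded convex circled domain in a Hermitian vector space $V$. Its K\"ahler form $\omega_\D$ is normalized so that each irreducible factor has minimal holomorphic sectional curvature $-1$. We write $\Aut(\D)$ for its group of biholomorphisms and $\disc$ for the unit disc. We use the following classical facts \cite{KW,Loos,FK}; for Equation \eqref{eq:area} see \cite{DT,CO}.

\begin{enumerate}
\item[(H1)] The group $\Aut(\D)$ acts continuously on $\overline\D$ and preserves the Shilov boundary $\Sh$. The latter is a compact orbit of $\Aut(\D)^\circ$ with parabolic stabilizers.

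\item[(H2)] The \emph{generic norm} is a polynomial $h=1+h_1+\dots+h_r$, where $h_j(z,w)$ is homogeneous of degree $j$ both in $z$ and in $\bar w$. It satisfies $h(w,z)=\overline{h(z,w)}$ and has no zeros on $\D^2$. A geodesic triangle in $\D$ satisfies
\begin{equation}\label{eq:area}
\frac1{2\pi}\int_{\Delta(x,y,z)}\omega_\D=\frac1\pi\bigl(\arg h(x,y)+\arg h(y,z)+\arg h(z,x)\bigr),
\end{equation}
where $\arg h$ is the continuous branch vanishing at $(0,0)$. Points $x,y\in\Sh$ are \emph{transverse} if $h(x,y)\ne0$, and $\Aut(\D)^\circ$ is transitive on transverse pairs.

\item[(H3)] Fix $e\in\Sh$. It gives an orthogonal Peirce decomposition $V=V_2\oplus V_1$, where $V_2$ is the complexification of a Euclidean Jordan algebra of rank $r$ with unit $e$. The maximal tube type subdomains are the translates of $\T=\D\cap V_2$, and $\D$ is of tube type exactly when $V_1=0$. Writing $z_2$ for the component of $z$ in $V_2$, we have
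\[
h(z,e)=\det(e-z_2),\qquad r\,|\det z_2|^{2/r}\le|z_2|^2,\qquad |y|^2=r\ \text{ for } y\in\Sh .
\]
(The inequality compares the geometric and arithmetic means of the squared singular values.) Each $y\in\Sh\cap V_2$ is diagonal in some Jordan frame $e_1,\dots,e_r$, where $\sum e_j=e$. The frame spans a polydisc, and the action of $\SU(1,1)^r$ on this polydisc extends to $\D$.

\item[(H4)] The \emph{diagonal homomorphism} $\rho:\SU(1,1)\to\Aut(\D)^\circ$ satisfies $\rho(g)(\xi e)=(g\xi)e$ for $\xi\in\overline\disc$. The element $\rho(\mathrm{diag}(a,\bar a))$ is the linear map equal to $a^2$ on $V_2$ and to $a$ on $V_1$. If $A_0\cong\R^\times$ is the subgroup of $\SU(1,1)$ fixing $1$ and $-1$, then every automorphism of $\D$ fixing $e$ and $-e$ commutes with $\rho(A_0)$. (After the Cayley transform such an automorphism is a linear map preserving $V_2$ and $V_1$, while $\rho(A_0)$ consists of the maps $(z_2,z_1)\mapsto(t^2z_2,tz_1)$ with $t\in\R^\times$.)
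\end{enumerate}

We put
\[
\eps:=\rho(-I).
\]
By (H4) this is the reflection with fixed set $\T$. So $\D$ is of tube type if and only if $\eps=1$.

\subsection{The Bergmann cocycle and maximal triples}

We now extend Equation \eqref{eq:area} to $\overline\D$, by a formula similar to that of the Souriau index (compare \cite{CK}). For $z,w\in\overline\D$ write
\[
h(tz,w)=\prod_{j=1}^r(1-t\lambda_j).
\]
The unordered family $\lambda_j=\lambda_j(z,w)$ depends continuously on $(z,w)$. It is conjugated when $z$ and $w$ are exchanged, and $\lambda_j(az,bw)=a\bar b\,\lambda_j(z,w)$. Since $h$ has no zeros on $\D^2$, it follows that $|\lambda_j|\le1$, with strict inequality if $z$ or $w$ lies in $\D$. Using the principal argument, set
\[
\alpha(z,w)=\frac1\pi\sum_{\lambda_j\ne1}\arg(1-\lambda_j),\qquad k(z,w)=\#\{j:\lambda_j=1\}.
\]
The function $\alpha$ is antisymmetric, bounded by $r/2$ and continuous wherever $k=0$. Moreover $\alpha(z,w)=\lim_{t\uparrow1}\alpha(tz,tw)$. The \emph{Bergmann cocycle} is
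\[
\beta(x,y,z)=\beta_\D(x,y,z):=\alpha(x,y)+\alpha(y,z)+\alpha(z,x).
\]
It is an alternating Borel function on $\overline\D^3$, it satisfies the cocycle identity everywhere, and on $\D^3$ it is the area \eqref{eq:area}.

\begin{lem}\label{lem:beta}
The cocycle $\beta$ is $\Aut(\D)$-invariant and $|\beta|\le r/2$.
\end{lem}

\begin{proof}
Let $g\in\Aut(\D)$ and $p=g^{-1}0$. Since area is invariant and $\alpha(0,\cdot)=0$, for $z,w\in\D$ we have
\begin{equation}\label{eq:alpha}
\alpha(gz,gw)=\beta(p,z,w)=\alpha(z,w)+\alpha(w,p)+\alpha(p,z).
\end{equation}
This gives the bound on $\D^3$, and radial limits give it on $\overline\D^3$.

Let $(z',w')\in\D^2$ tend to $(z,w)\in\overline\D^2$. Exactly $k=k(z,w)$ of the numbers $\lambda_j(z',w')$ tend to $1$, and each contributes at most $1/2$ in absolute value to $\alpha(z',w')$. So all limit values of $\alpha(z',w')$ lie within $k/2$ of $\alpha(z,w)$. Both extremes occur: take $(z',w')=(az,\bar aw)$ and let $a\in\disc$ tend to $1$ tangentially from either side. Hence $\alpha(z,w)$ is the mean of the upper and lower limits of $\alpha(z',w')$. The last two terms of \eqref{eq:alpha} are continuous on $\overline\D$, so taking this mean extends \eqref{eq:alpha} to $\overline\D^2$. Summing over the three sides of a triple proves invariance.
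\end{proof}

A triple in $\Sh$ is \emph{maximal} if $|\beta|=r/2$ on it. To a transverse pair $(x,y)=g(e,-e)$, with $g\in\Aut(\D)$, we attach the reflection
\[
\eps(x,y):=g\eps g^{-1}.
\]
This is well defined by (H4), since $-I\in A_0$. It depends continuously and equivariantly on $(x,y)$, and by (H2) it is conjugate to $\eps$ under $\Aut(\D)^\circ$.

\begin{lem}\label{lem:triples}
Let $(x,y,z)$ be a maximal triple. Then its points are pairwise transverse, $\eps(x,y)=\eps(y,z)$, and its pointwise stabilizer in $\Aut(\D)$ fixes a point of $\D$.
\end{lem}

\begin{proof}
We first show that, up to order, the triple is a translate of $(e,ie,-e)$. Reorder it so that $\beta(x,y,z)=r/2$ and $k(z,x)$ is the least of the three values of $k$. Then
\[
\frac r2\ \ge\ \lim_{\theta\downarrow0}\beta(x,e^{i\theta}y,e^{2i\theta}z)=\frac r2+\frac{k(x,y)+k(y,z)-k(z,x)}2 .
\]
So all three values of $k$ vanish, which is transversality. By (H2) we may assume $(x,z)=(e,-e)$. With $\lambda_j=\lambda_j(y,e)\ne\pm1$ we get
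\[
\frac r2=\beta(e,y,-e)=\frac1\pi\sum_{j=1}^r\arg\frac{1+\lambda_j}{1-\lambda_j}.
\]
Hence each $\lambda_j$ lies on the open upper half of $\Sone$. By (H3), $|\det y_2|=\prod|\lambda_j|=1$ forces $|y_2|^2\ge r=|y|^2$. Thus $y\in V_2$, and $y=\sum\lambda_je_j$ in some Jordan frame. An element of $A_0^r\le\SU(1,1)^r$ now fixes $\pm e$ and sends $y$ to $ie$.

It remains to check the last two claims for $e,ie,-e$, taken in any order. Any two of these points form a pair $\rho(g)(e,-e)$. Its reflection is $\eps$, because $-I$ is central. By (H4), an automorphism fixing the three points commutes with the images under $\rho$ of three conjugates of $A_0$, one for each side of an ideal triangle. These conjugates generate $\SU(1,1)$. So the automorphism commutes with all the maps $\rho(\mathrm{diag}(a,\bar a))$, and it fixes their only common fixed point $0$.
\end{proof}

\section{Maximal measurable cocycles of surface groups}\label{sec:maximal}

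In this section $\sigma:\Gamma\times\Omega\to\Aut(\D)$ is a measurable cocycle. We first compute its Toledo invariant by means of measure-valued maps, and then we examine the case of equality. Everything applies to cocycles into the group $G$ of Theorem \ref{thm:main}, through the surjection $G\to\Aut(\X)^\circ$.

\subsection{The Toledo invariant}

\begin{deft}
An \emph{equivariant family} is a Borel map $\phi:\overline\disc\times\Omega\to\Prob(\overline\D)$ such that $\phi(\gamma\xi,\gamma s)=\sigma(\gamma,s)_*\phi(\xi,s)$ for all $\gamma\in\Gamma$, almost everywhere on $\disc\times\Omega$ and almost everywhere on $\Sone\times\Omega$.
\end{deft}

Such families exist, and their restrictions to $\disc$ and to $\Sone$ can be chosen independently. On $\disc$ the group $\Gamma$ acts freely, so a fundamental domain gives an equivariant Borel map $q:\disc\to\Gamma$. For any $o\in\D$ we may take the Dirac mass at
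\begin{equation}\label{eq:interior}
u(\xi,s)=\sigma(q(\xi)^{-1},s)^{-1}o .
\end{equation}
On $\Sone$ we may take $\phi$ with values in $\Prob(F)$, for any non-empty closed set $F\subset\overline\D$ preserved by the values of $\sigma$. This is the usual amenability argument \cite[Section 4.3]{Zim}: the equivariant maps $L\times\Omega\to\Prob(F)$ form a non-empty weak-$*$ compact convex set, on which the solvable stabilizer $P\le L$ of $1\in\Sone$ acts by right translations, and a fixed point descends to $L/P\times\Omega$.

Extend $\beta$ to triples of probability measures by integration, and let $dg$ be the invariant probability measure on $\Gamma\backslash L$. Note that $\beta_\disc=1/2$ on positively oriented triples of $\Sone$.

\begin{lem}\label{lem:formula}
There is a number $\tb(\sigma)\in[-r,r]$ such that, for every equivariant family $\phi$ and all $\xi_0,\xi_1,\xi_2\in\overline\disc$,
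\begin{equation}\label{eq:formula}
\int_{\Gamma\backslash L}\int_\Omega\beta\bigl(\phi(g\xi_0,s),\phi(g\xi_1,s),\phi(g\xi_2,s)\bigr)\,d\mu(s)\,dg=\tb(\sigma)\,\beta_\disc(\xi_0,\xi_1,\xi_2).
\end{equation}
\end{lem}

\begin{proof}
Each map $g\mapsto g\xi$ sends the Haar measure class to the Lebesgue class of $\disc$ or of $\Sone$. So for every triple the inner integral is almost everywhere $\Gamma$-invariant in $g$, and the left-hand side $C$ is defined. It is an $L$-invariant alternating cocycle on $\overline\disc^3$, bounded by $r/2$. As $L$ is transitive on positively oriented triples of $\Sone$, there is $t\in[-r,r]$ such that $d=C-t\beta_\disc$ vanishes on $(\Sone)^3$.

Let $x,y,z\in\disc$ and $\xi,\eta\in\Sone$. If $l\in L$ is a rotation about $x$ with $l\xi=\eta$, the cocycle identity gives $d(x,\xi,l^n\xi)=n\,d(x,\xi,\eta)$. Since $d$ is bounded, $d(x,\xi,\eta)=0$. The cocycle identity now shows that $d(x,y,\xi)$ does not depend on $\xi$. Some element of $L$ exchanges $x$ and $y$, so $d(x,y,\xi)=0$ by alternation. A last use of the cocycle identity gives $d(x,y,z)=0$. Hence $C=t\beta_\disc$ everywhere.

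In particular $t$ is determined by either one of the restrictions of $\phi$ to $\disc$ and to $\Sone$. These can be changed independently, so $t$ does not depend on $\phi$.
\end{proof}

The number $\tb(\sigma)$ is the \emph{Toledo invariant} of \cite{Sav}. There the bounded K\"ahler class is pulled back to the class of
\[
c(\gamma_0,\gamma_1,\gamma_2)=\int_\Omega\beta\bigl(\sigma(\gamma_0^{-1},s)^{-1}o,\ \sigma(\gamma_1^{-1},s)^{-1}o,\ \sigma(\gamma_2^{-1},s)^{-1}o\bigr)\,d\mu(s),
\]
and the invariant is the ratio between the transfer of $[c]$ to $L$ and $[\beta_\disc]$. The transfer is represented on $\disc^3$ by $\int_{\Gamma\backslash L}c(q(g\xi_0),q(g\xi_1),q(g\xi_2))\,dg$ (see \cite[Section 8.6]{Mon}). This is the left-hand side of \eqref{eq:formula} for the family \eqref{eq:interior}.

Replacing $\phi(\xi,s)$ by $f(s)^{-1}_*\phi(\xi,s)$ shows that $\tb(\sigma^f)=\tb(\sigma)$. Likewise $\tb$ does not change when $\sigma$ is pulled back along an equivariant measure-preserving map $\Omega'\to\Omega$.

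\subsection{Maximal cocycles}

\begin{deft}
The cocycle $\sigma$ is \emph{maximal} if $\tb(\sigma)=r$.
\end{deft}

For example, the restriction of $\rho$ to a torsion-free lattice of $\SU(1,1)$ is a maximal cocycle over a point, as one sees from the family $\phi(\xi)=\delta_{\xi e}$.

\begin{prop}\label{prop:key}
Let $\sigma:\Gamma\times\Omega\to\Aut(\D)$ be maximal.
\begin{enumerate}
\item[(a)] Every non-empty closed set $F\subset\Sh$ preserved by the values of $\sigma$ contains a maximal triple.
\item[(b)] There is a measurable $f:\Omega\to\Aut(\D)^\circ$ such that $\sigma^f$ commutes with $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
For (b) take $F=\Sh$. Choose an equivariant family $\phi$ whose values on $\Sone\times\Omega$ lie in $\Prob(F)$, and put
\[
m_s=\int_{\Sone}\phi(\xi,s)\,d\xi\ \in\Prob(F).
\]
At the triple $(1,i,-1)$ the right-hand side of \eqref{eq:formula} is $r/2$. Since $\beta\le r/2$, the integrand equals $r/2$ for almost every $(g,s)\in L\times\Omega$. The map $g\mapsto g(1,i,-1)$ is a finite covering of the set of positively oriented triples, and $\beta$ is alternating. So, for almost every $s$ and almost every $(\xi_0,\xi_1,\xi_2)\in(\Sone)^3$, the product of the measures $\phi(\xi_j,s)$ is concentrated on maximal triples. Integrating, we find that
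\[
m_s^{\otimes3}\text{-almost every triple is maximal.}
\]
This proves (a).

By Lemma \ref{lem:triples}, $m_s^{\otimes4}$-almost every $(x,y,z,w)$ satisfies
\[
\eps(x,y)=\eps(y,z)=\eps(z,w).
\]
Hence $\eps(\cdot,\cdot)$ is $m_s^{\otimes2}$-almost everywhere equal to a constant $\eps_s$. This constant is measurable in $s$, since $\delta_{\eps_s}$ is the image of $m_s^{\otimes2}$. As $\Gamma$ preserves the Lebesgue class of $\Sone$, the measures $\sigma(\gamma,s)_*m_s$ and $m_{\gamma s}$ are equivalent. Therefore
\[
\eps_{\gamma s}=\sigma(\gamma,s)\,\eps_s\,\sigma(\gamma,s)^{-1}.
\]
A Borel section over the conjugacy class of $\eps$ gives a measurable $f:\Omega\to\Aut(\D)^\circ$ with $\eps_s=f(s)\eps f(s)^{-1}$. Then $\sigma^f$ commutes with $\eps$.
\end{proof}

\section{Maximality and the algebraic hull}\label{sec:hull}

We return to the setting of Theorem \ref{thm:main}, with $r$ the rank of $\X$. We translate both parts of Proposition \ref{prop:key} into the language of algebraic groups, and then we prove the theorem.

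Call a subgroup of $G$ \emph{split} if it lies in the factor $AN$ of some Iwasawa decomposition $G=KAN$. The real points of a unipotent $\R$-subgroup form a split subgroup, and so does the identity component of the real points of an $\R$-split torus. An $\R$-group with no non-trivial subgroup of either kind has a compact group of real points \cite{BT}.

\begin{lem}\label{lem:split}
Suppose that a subgroup $S\le G$ contains the values of a maximal cocycle. Then $S$ normalizes no non-trivial split subgroup of $G$. In particular $Z_G(S)$ is compact.
\end{lem}

\begin{proof}
Let $B\le AN$ be normalized by $S$. Its fixed set in $\Sh$ is closed and $S$-invariant, and it is non-empty by (H1). By Proposition \ref{prop:key}(a) this set contains a maximal triple, so $B$ fixes a point of $\X$ by Lemma \ref{lem:triples}. But $AN$ acts freely on $\X$, so $B$ is trivial. The last claim follows because the centralizer of $S$ in $\mathbf G$ is an $\R$-group.
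\end{proof}

Next, commuting with $\eps$ is an algebraic condition. Let $\mathbf M$ be a reductive $\R$-group such that $M=\mathbf M(\R)^\circ$ has compact centre and Hermitian symmetric space $\D$. The Lie algebra of $M$ is the sum of a compact ideal and the Lie algebra of $\Aut(\D)$. Since $M$ is linear, $\rho$ lifts to a homomorphism $\tilde\rho:\SU(1,1)\to M$ tangent to the second ideal. Define the $\R$-subgroup
\[
\mathbf M_\eps=\{g\in\mathbf M:\ \Ad g\text{ commutes with }\Ad\tilde\rho(-I)\}.
\]
The map $\Ad\tilde\rho(-I)$ is trivial on the first ideal, and an isometry of $\D$ is determined by its action on the second. So $\mathbf M_\eps(\R)$ consists exactly of the elements of $\mathbf M(\R)$ whose action on $\D$ commutes with $\eps$. Note also that the map $f$ of Proposition \ref{prop:key}(b) lifts to $M$, through a Borel section of $M\to\Aut(\D)^\circ$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
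After twisting, $\sigma$ takes values in $S=\mathbf H(\R)\cap G$. Following \cite[Section 9.2]{Zim}, let $\Gamma$ act on the finite extension $\Omega\times S/H$ by $\gamma(s,aH)=(\gamma s,\sigma(\gamma,s)aH)$. Pull $\sigma$ back to this space and twist it by a choice of coset representatives. The result is a maximal cocycle $\sigma'$ with values in $H$.

\smallskip
\emph{Proof of (1) and (2).} The real points of the unipotent radical of $\mathbf H$ form a split subgroup normalized by $S$. By Lemma \ref{lem:split} this subgroup is trivial, so $\mathbf H$ is reductive. The same lemma, applied to $\sigma'$, shows that $Z_G(H)$ is compact.

\smallskip
\emph{Proof of (4).} By Proposition \ref{prop:key}(b), $\sigma$ reduces to $\mathbf G_\eps(\R)$. This group preserves the fixed set $\T$ of $\eps$. By Definition \ref{def:hull}, $\mathbf G_\eps$ contains a conjugate of $\mathbf H$, so $\mathbf H(\R)$ preserves a translate of $\T$.

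\smallskip
\emph{Proof of (3).} We want to repeat the last argument inside $\Y$. For this we must check that $\Y$ is Hermitian and that $\sigma$ is maximal there.

By Mostow's theorem \cite{Mos}, a reductive $\R$-subgroup of $\mathbf G$ is stable under some Cartan involution. So there is $o\in\X$ such that $So=Ho$ is a totally geodesic copy of $\Y$. The centre of $H$ is compact by (2). Hence $\Y=\Y_1\times\dots\times\Y_m$, where the $\Y_j$ are the symmetric spaces of the non-compact simple factors $H_j$ of $H$. Let $r_j$ be the rank of $\Y_j$.

The stabilizer of $o$ in $H_j$ acts irreducibly and non-trivially on $T_o\Y_j$, and trivially on the other summands of $T_o\Y$. So $\omega_\X|_\Y$ is a sum of invariant forms $\omega_j$ on the $\Y_j$. Let $J=\{j:\omega_j\neq0\}$. For $j\in J$, Schur's lemma shows that $\Y_j$ is Hermitian and that $\omega_j=c_j\,\omega_{\Y_j}$. We choose the sign of the complex structure so that $c_j>0$. Then $\beta_\X=\sum_{j\in J}c_j\beta_{\Y_j}$ on $\Y^3$. By Lemma \ref{lem:formula} and the family \eqref{eq:interior}, every cocycle $\tau$ with values in $H$ satisfies
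\[
\tb(\tau)=\sum_{j\in J}c_j\,\tb(\tau_j),
\]
where $\tau_j$ is the projection of $\tau$ to $\Aut(\Y_j)$.

For $j\in J$ lift the diagonal homomorphism of $\Y_j$ to $H_j$. Let $\tau$ be the product of these lifts, restricted to a torsion-free lattice of $\SU(1,1)$. Then
\begin{equation}\label{eq:squeeze}
r=\tb(\sigma')=\sum_{j\in J}c_j\,\tb(\sigma'_j)\ \le\ \sum_{j\in J}c_jr_j=\tb(\tau)\ \le\ r,
\end{equation}
so both inequalities are equalities.

The second equality says that $\tau$ is maximal, so its image has compact centralizer by Lemma \ref{lem:split}. Any $H_j$ with $j\notin J$ would lie in this centralizer. Hence $J=\{1,\dots,m\}$ and $\Y$ is Hermitian. The group $S$ permutes the factors of $\Y$ and preserves $\sum c_j\omega_{\Y_j}$. As all $c_j$ are positive, $S$ acts holomorphically.

The first equality says that $\tb(\sigma'_j)=r_j$ for all $j$. So $\sigma'$, and hence $\sigma$, is maximal as a cocycle into $\Aut(\Y)$.

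Now apply Proposition \ref{prop:key}(b) with $\D=\Y$, and let $\eps$ denote the reflection of $\Y$. We find that $\sigma$ reduces to $\mathbf H_\eps(\R)$, so $\mathbf H_\eps=\mathbf H$ by minimality. Thus $\eps$ is central in $\Aut(\Y)^\circ$, whose centre is trivial. So $\eps=1$ and $\Y$ is of tube type.
\end{proof}

We end with two complements, neither of which was needed above.

\begin{oss}
The subdomain in (4) is the only maximal tube type subdomain preserved by $H$. Suppose that $H$ preserves $g_1\T$ and $g_2\T$, and let $F_i=g_i(\Sh\cap V_2)$. The centralizer of $\eps$ induces all of $\Aut(\T)^\circ$, so by (H2) we have $\eps(x,y)=g_i\eps g_i^{-1}$ on transverse pairs of $F_i$. Run the proof of Proposition \ref{prop:key} for $\sigma'$, using the average of two families whose boundary values lie in $\Prob(F_1)$ and in $\Prob(F_2)$. Then $m_s(F_i)\ge1/2$, so $g_1\eps g_1^{-1}=\eps_s=g_2\eps g_2^{-1}$ and $g_1\T=g_2\T$.
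\end{oss}

\begin{oss}
The theorem remains true if, in Definition \ref{def:hull}, one twists and conjugates by $\mathbf G(\R)$ instead of $G$. The proof of (4) is unchanged. If $\sigma^f$ takes values in $\mathbf H(\R)$, the double coset $Gf(s)\mathbf H(\R)$ cuts $\Omega$ into finitely many invariant pieces of positive measure. On each piece $\sigma$ is maximal, since $\tb(\sigma)$ is the weighted average of the invariants of the pieces. It also reduces there, by a twist in $G$, to a conjugate of $\mathbf H(\R)$. Any one piece gives (1) and (2). Each piece gives a reduction to $\mathbf H_\eps(\R)$ for some invariant complex structure on $\Y$. Reversing the complex structure of a factor does not change the conjugacy class of $\eps$, so these reductions combine and (3) follows.
\end{oss}

\end{document}
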